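\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathscr M}
\newcommand{\F}{\mathscr F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\allowdisplaybreaks

\begin{document}
\title[A Doob--Carleson Theorem for Spline Sequences]{A Doob--Carleson Theorem for Spline Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Doob's maximal inequality
\[
 \big\|\sup_n|P_n^{(k)}f|\big\|_p\le C\|f\|_p,\qquad 1<p<\infty,
\]
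for orthogonal projections onto nested spaces of periodic splines of order $k$, with a constant that does not depend on $k$. We assume that neighboring blocks of $\alpha k$ knots have comparable lengths, for a fixed $\alpha<1$; for $\alpha=1$ the assertion is false. The case $k=1$ is a martingale inequality, and the limit $k\to\infty$ is the Carleson--Hunt theorem on Fourier series. The proof rests on an explicit asymptotic formula for spline projections of high order with non-uniform knots. This formula also yields Stein's inequality uniformly in $k$, and the Lebesgue constants up to a bounded error.
\end{abstract}
\maketitle

\section{Introduction}
Orthogonal projections onto spline spaces have many of the properties of conditional expectations. To describe them, let $\T=\R/\mathbb Z$ and let $(\F_n)$ be an increasing sequence of $\sigma$-algebras on $\T$, each generated by a finite partition into intervals. The endpoints of these intervals are called knots. We write $\mathscr S_k(\F_n)$ for the space of functions in $C^{k-2}(\T)$ that are polynomials of degree less than $k$ on every atom, and $P_n^{(k)}$ for the orthogonal projection of $L_2(\T)$ onto this space. For $k=1$, the sequence $(P_n^{(k)}f)$ is a martingale. For each fixed $k$, the following is known, on the interval or on the torus.
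\begin{enumerate}[(i)]
\item The operators $P_n^{(k)}$ are uniformly bounded on $L_1$ and on $L_\infty$ \cite{Shadrin,PPer}.
\item They satisfy Doob's maximal inequalities \cite{PS} and the martingale convergence theorem \cite{MP}.
\item Their differences converge unconditionally in $L_p$ for $1<p<\infty$ \cite{PUnc,KP}.
\item They satisfy Stein's inequality and, for regular filtrations, L\'epingle's inequality and $H_1$-$\operatorname{BMO}$ duality \cite{PLep}.
\end{enumerate}
The proofs of Doob's inequality and of (iv) dominate $P_n^{(k)}$ by a positive operator. They discard all cancellation in the kernel, and their constants necessarily tend to infinity with $k$.

At the other end of the scale lies Fourier analysis. If $\F_n$ has $2n+1$ atoms and $k\to\infty$, then $P_n^{(k)}f$ tends to the $n$th partial sum of the Fourier series of $f$, wherever the knots are (cf.\ \cite{vG} and Section~\ref{sec:CH}). Those partial sums also satisfy a maximal inequality, by the theorem of L.~Carleson \cite{Carleson} and R.~Hunt \cite{Hunt}, and it depends entirely on cancellation. We show that the two maximal inequalities are the extreme cases of a single one.

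Lift the knots of a $\sigma$-algebra $\F$ to an increasing sequence $(t_i)_{i\in\mathbb Z}$ in $\R$. Given $0<\alpha<1$ and $\gamma\ge1$, we call $\F$ \emph{$(\alpha,\gamma)$-regular for the order $k$} if
\begin{equation}\label{eq:reg}
 \gamma^{-1}\le\frac{t_{i+m}-t_i}{t_i-t_{i-m}}\le\gamma\quad\text{for all } i,\qquad\text{where } m=\lceil\alpha k\rceil .
\end{equation}
Like the condition in \cite{PLep}, this compares unions of atoms and not single atoms. For $m\ge2$, knots may lie arbitrarily close together. The condition is local, so that the partition may be much finer in one place than in another. Our main result, Theorem~\ref{thm:doob}, says that if every $\F_n$ satisfies \eqref{eq:reg}, then
\begin{equation}\label{eq:main}
 \big\|\sup_n|P_n^{(k)}f|\big\|_p\le C(p,\alpha,\gamma)\|f\|_p,\qquad 1<p<\infty,\quad k\ge1 .
\end{equation}
The same holds with Muckenhoupt weights. The restriction $\alpha<1$ is necessary (Remark~\ref{rem:final}).

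The central step is a description of the projection for large $k$. We attach to the knots two increasing functions $\Phi$ and $\theta$, and prove in Theorem~\ref{thm:asymp} that, up to an error that tends to zero, the projection has the kernel
\begin{equation}\label{eq:K}
 K(x,y)=\frac{\sqrt{\theta'(x)\theta'(y)}}{2\pi}
 \left(\frac{\sin(\Phi(x)-\Phi(y))}{\sinh\frac{\theta(x)-\theta(y)}2}
 -\frac{\cos(\Phi(x)+\Phi(y))}{\cosh\frac{\theta(x)-\theta(y)}2}\right).
\end{equation}
Roughly, $\Phi/\pi$ is a smoothed counting function of the knots and $\theta$ counts blocks of $k$ knots. Within one block, $K$ resembles a Dirichlet kernel. Across blocks it decays exponentially, like the positive kernels in \cite{PLep}. When knots are added, $\Phi'$ increases and its increment satisfies a Harnack inequality (Lemma~\ref{lem:harnack}). This allows us to apply the Carleson theorem for general phases of L.~Becker, F.~van Doorn, A.~Jamneshan, R.~Srivastava and C.~Thiele \cite{BDJST}. In particular, \eqref{eq:main} contains the Carleson--Hunt theorem, but we do not give a new proof of that theorem.

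The closest earlier results on splines of growing order concern interpolation. For equidistant knots, the Lebesgue constants grow like $\log k$ \cite{Richards} and the $L_p$-norms stay bounded \cite{MRR}. For certain non-uniform knots, the limit $k\to\infty$ is identified in \cite{vG,LM}. Our method has other antecedents. The $k$th derivative of the Cauchy transform turns splines into meromorphic functions with prescribed poles. This leads to an obstacle problem like that of the random normal matrix model \cite{HM}, and \eqref{eq:K} is a relative of the boundary asymptotics in \cite{HW,AC}. We use the Schwarz function of the free boundary (cf.\ \cite{Sakai}), a double contour integral of the kind familiar from Gelfand--Tsetlin patterns \cite{Metcalfe}, and the Kerzman--Stein comparison of a reproducing operator with its adjoint \cite{KS}. Carleson operators with a monotone family of nonlinear phases appear in \cite{Mn}.

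\section{Preliminaries}
Functions on $\T$ are identified with $1$-periodic functions on $\R$. We fix $\alpha$ and $\gamma$, and \emph{regular} means \eqref{eq:reg}. The constants $C$, $c>0$ and those implied by $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $\alpha$ and $\gamma$, and on exponents and Muckenhoupt constants where these occur. They never depend on $k$ or on the knots. The phrase ``$k$ is large'' is understood in the same way.

\subsection{Regular $\sigma$-algebras}
Let $\F$ be regular with $N$ atoms, so that $t_{i+N}=t_i+1$ and $\dim\mathscr S_k(\F)=N$. Let $h(x)$ be the smallest $r$ for which $[x-r,x+r]$ contains at least $m+1$ knots. The function $h$ is positive and $1$-Lipschitz. Put $\alpha'=(1+\alpha)/2$. For large $k$,
\begin{gather}
 \#\{i:|t_i-x|<h(x)\}\le m\le\alpha'k,\label{eq:few}\\
 t_{i+k}-t_i\lesssim h(x)\qquad\text{if } t_i\le x\le t_{i+k}.\label{eq:many}
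\end{gather}
Indeed, $[x-h(x),x+h(x)]$ contains an interval $[t_j,t_{j+m}]$ with $|i-j|\lesssim m$, and \eqref{eq:many} follows by applying \eqref{eq:reg} a bounded number of times.

\subsection{Maximal functions and weights}
Let $\M$ be the Hardy--Littlewood maximal operator on $\R$, and let $\M_qf=(\M|f|^q)^{1/q}$. We need the following standard facts \cite{Duo,Kurtz,CMP}.
\begin{enumerate}[(W1)]
\item For $q>1$, we have $\M(\M_qf)\lesssim\M_qf$.
\item If $v\in A_2$, then $\M_q$ is bounded on $L_2(v)$ for some $q\in(1,2)$ that depends only on the $A_2$ constant.
\item If $\psi\in C_c^\infty(\R\setminus\{0\})$, $\lambda>0$, and $Q_j$ is the Fourier multiplier with symbol $\psi(2^j\xi/\lambda)$, then $\sum_{j\in\mathbb Z}\|Q_jf\|_{L_2(v)}^2\lesssim\|f\|_{L_2(v)}^2$ for $v\in A_2$, uniformly in $\lambda$.
\item If a family of pairs of functions satisfies $\|g\|_{L_2(v)}\lesssim\|f\|_{L_2(v)}$ for all $v\in A_2$, then it satisfies the same inequality in $L_p(v)$ and in $L_p(v;\ell_r)$ for $v\in A_p$ and $1<p,r<\infty$.
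\end{enumerate}

Small orders are covered by the following lemma.
\begin{lem}\label{lem:small}
For arbitrary knots, the orthogonal projection $P$ onto $\mathscr S_k(\F)$ satisfies $|Pf|\le C_k\M f$, where $C_k$ depends only on $k$.
\end{lem}
\begin{proof}
On an interval this is proved in \cite{PS}. For $n\in\mathbb N$, let $g_n$ be the projection of $f$ onto the splines on $[-n,n]$ with knots $(t_i)$. The functions $\frac1{2n}\sum_{j=-n}^{n-1}g_n(\cdot+j)$ are splines on $[0,1]$ bounded by $C_k\M f$. They satisfy the periodic smoothness conditions up to an error that tends to zero, and they have the same inner products as $f$ with all periodic splines. Hence they converge to $Pf$.
\end{proof}

\subsection{Carleson operators}
We use the following case of \cite[Theorem~1.1]{BDJST}. It is obtained by taking the space $\R$, the Hilbert kernel and the metrics $d_B=|B|d$, for which the doubling axioms are immediate.
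\begin{thm}\label{thm:BDJST}
Let $\Theta$ be a countable set of continuous real functions on $\R$ that vanish at $0$, with a metric $d$ that makes it isometric to a subset of $\R$. Suppose that for all $\Psi,\widetilde\Psi\in\Theta$, every bounded interval $B$ and every Lipschitz function $g$ supported in $B$, the oscillation of $\Psi-\widetilde\Psi$ on $B$ is at most $|B|d(\Psi,\widetilde\Psi)$, and
\[
 \Big|\int_Be^{i(\Psi-\widetilde\Psi)}g\Big|\le A|B|\,\frac{\|g\|_\infty+|B|\|g'\|_\infty}{1+|B|d(\Psi,\widetilde\Psi)} .
\]
Then, for $1<q<2$, the operator
\[
 f\mapsto\sup_{\Psi\in\Theta}\ \sup_{0<r_1<r_2}\Big|\int_{r_1<|x-y|<r_2}\frac{e^{i\Psi(y)}f(y)}{x-y}\dif y\Big|
\]
is bounded on $L_q(\R)$, with a bound depending only on $A$ and $q$.
\end{thm}

Fix a smooth even function $\chi$ that is non-increasing on $[0,\infty)$, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$.
\begin{cor}\label{cor:carleson}
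Let $\Theta$ be a countable family of real $C^1$ functions on $\R$. Assume that the difference $D$ of the derivatives of any two members either vanishes identically, or has no zeros and $\log|D|$ has total variation at most $A$. Then
\[
 \mathscr Cf(x)=\sup_{\Psi\in\Theta}\Big|\mathrm{p.v.}\!\int\chi\Big(\frac{x-y}\ell\Big)\frac{e^{i\Psi(y)}f(y)}{x-y}\dif y\Big|
\]
is bounded on $L_2(v)$ for $v\in A_2$. The bound depends only on $A$ and the $A_2$ constant, and not on $\ell>0$.
\end{cor}
\begin{proof}
Normalize $\Psi(0)=0$ and put $d(\Psi,\widetilde\Psi)=e^A|\Psi'(0)-\widetilde\Psi'(0)|$. Integration by parts bounds the oscillatory integral in Theorem~\ref{thm:BDJST} by the total variation of $g/D$, so the hypotheses hold. Since our kernel is an average of truncated Hilbert kernels, $\mathscr C$ is bounded on $L_q$ for $1<q<2$.

We pass to weights as in \cite{GMS}. Given an interval $J$, split $f$ into its parts on $3J$ and off $3J$. The $L_q$ bound applies to the first part. For the second, the smoothness of the kernel in $x$ bounds the oscillation on $J$ by $C\inf_J\M f$, whatever $\Psi$ is. Thus the sharp maximal function of $\mathscr Cf$ is at most $C\M_qf$. The weighted Fefferman--Stein inequality and (W2) finish the proof.
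\end{proof}

\section{Main Results}
Section~\ref{sec:obstacle} constructs $\Phi$ and $\theta$, and Section~\ref{sec:refine} shows how $\Phi$ changes when knots are added. In Section~\ref{sec:U} we find an operator that reproduces splines exactly and is close to $K$. In Section~\ref{sec:Pi} we show that $K$ is close to a projection of the correct rank. These facts give the asymptotic formula in Section~\ref{sec:asymp} and the maximal inequality in Section~\ref{sec:doob}. Until then, $\F$ is regular with $N$ atoms and $k$ is large.

\subsection{An obstacle problem}\label{sec:obstacle}
Here we write $z=x+iy$. Let $W$ be the smallest function on $\mathbb C$ with
\begin{equation}\label{eq:obstacle}
 W\ge\log|y|,\qquad \Delta W\le\frac{2\pi}k\sum_i\delta_{t_i}.
\end{equation}
More precisely, let $Q(z)=k^{-1}\sum_{i=1}^N\log|\sin\pi(z-t_i)|$, and let $W-Q$ be the least superharmonic majorant of $\log|y|-Q$. We exhibit a locally bounded majorant in the next proof. By the standard theory of the obstacle problem \cite{Caff}, $W-Q$ is then $C^1$ off $\R$ and harmonic wherever it exceeds the obstacle. The obstacle tends to $-\infty$ on $\R$, so this set is
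\[
 \Omega=\R\cup\{u>0\},\qquad u:=W-\log|y| .
\]
The function $W$ is $1$-periodic and even in $y$. Put $G=W_x-iW_y$. This function is meromorphic in $\Omega$ and real on $\R$. Its poles are the knots; they are simple, with residue $1/k$. Off $\Omega$ we have $\nabla u=0$, that is, $G=-i/y$.

\begin{lem}\label{lem:domain}
There is a function $Y\simeq h$ with $\Omega=\{|y|<Y(x)\}$. The function $u$ is non-increasing in $|y|$, and
\begin{equation}\label{eq:ulow}
 u(x+iy)\ge(1-\alpha')\log\frac{h(x)}{|y|}-C .
\end{equation}
In $\Omega_+=\Omega\cap\{y>0\}$ we have $\im G<0$.
\end{lem}
\begin{proof}
For $0\le r<k$, put $s_j=t_{r+jk}$. Let
\[
 W_r(z)=\log\frac{|z-s_j||z-s_{j+1}|}{s_{j+1}-s_j}
\]
in the disc with diameter $[s_j,s_{j+1}]$, and let $W_r=\log|y|$ outside these discs. In the disc, $W_r-\log|y|=-\log\sin\beta$, where $\beta$ is the angle under which the diameter is seen from $z$. This is non-negative and vanishes to second order on the circle. Moreover, $W_r-\log|z-s_j|$ is bounded near $s_j$. Hence $\Delta W_r\le2\pi\sum_j\delta_{s_j}$, and $k^{-1}\sum_rW_r$ satisfies \eqref{eq:obstacle}. It follows that $\Omega\setminus\R$ is covered by the discs with diameters $[t_i,t_{i+k}]$. By \eqref{eq:many}, $|y|\lesssim h(x)$ in $\Omega$.

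Next fix $x$, write $h=h(x)$, and let
\[
 p(w)=k^{-1}\sum_{|t_i-x|<h}\log(|w-t_i|/h).
\]
Then $W-p$ is superharmonic in $|w-x|<h$, and $p\le\log2$ there. For $0<|y|\le h/4$, we average over the circle of radius $h/2$ around $z=x+iy$ and use $W\ge\log|\im w|$. This gives $W(z)-p(z)\ge\log h-C$. By \eqref{eq:few}, $p(z)\ge\alpha'\log(|y|/h)$. This proves \eqref{eq:ulow}, which is trivial for $|y|>h/4$. In particular, $z\in\Omega$ if $|y|\le ch(x)$.

The set $\Omega_+$ is bounded modulo the period, so we may use the maximum principle in it. The upper limit of $\im G$ at real points is at most $0$, and $\im G=-1/y$ at the other boundary points. Therefore $\im G<0$ in $\Omega_+$. The harmonic function $y-\im(1/G)$ is thus smaller than $y$, and it vanishes on the non-real boundary. So it is non-positive. We conclude that $W_y\le|G|\le1/y$, that is, $u_y\le0$. This also gives the stated form of $\Omega$.
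\end{proof}

Let $Z$ be the conformal map of the strip $|\im\zeta|<\pi/2$ onto $\Omega$ with $Z(0)=0$ and $Z'(0)>0$. It is real on $\R$, and $Z(\zeta+T)=Z(\zeta)+1$ for some $T>0$.

\begin{lem}\label{lem:conformal}
There are a non-empty $T$-periodic discrete set $\{s_j\}\subset\R$ and periodic weights $\rho_j>0$ with
\begin{equation}\label{eq:Z}
 \frac1{G(Z(\zeta))}=-\sum_j\frac{\rho_j}{\sinh(\zeta-s_j)},\qquad
 Z'(\zeta)=\sum_j\frac{\rho_j}{1+\cosh(\zeta-s_j)} .
\end{equation}
If we write $Z(\sigma+i\pi/2)=X(\sigma)+iH(\sigma)$, then $H=Y\circ X$ and
\begin{equation}\label{eq:XH}
 X'\simeq H,\qquad|H'|\le(1-\eta)H
\end{equation}
for a constant $\eta=\eta(\alpha,\gamma)\in(0,1)$.
\end{lem}
\begin{proof}
The function $g=1/(G\circ Z)$ is real on $\R$ and has positive imaginary part in the upper half of the strip. Its poles $s_j$ are therefore real and simple, with negative residues $-\rho_j$. There are such poles, since $G$ vanishes between any two knots.

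Both $\re g$ and $\im(Z-g)$ tend to zero at the boundary of the strip. By reflection, $g$ and $Z-g$ extend meromorphically to $\mathbb C$. Under $\zeta\mapsto\zeta+i\pi$, the first changes its sign and the second is invariant. Comparing poles, Liouville's theorem gives the first formula in \eqref{eq:Z}, and also
\[
 (Z-g)'=\mathrm{const}-\sum_j\rho_j\sinh^{-2}(\zeta-s_j).
\]
Integration over a vertical period shows that the constant is zero. This proves the second formula. On the line $\im\zeta=\pi/2$, we have $Z-g=X$ and $g=iH$, so that
\begin{equation}\label{eq:sech}
 X'(\sigma)=\sum_j\rho_j\sech^2(\sigma-s_j),\qquad H(\sigma)=\sum_j\rho_j\sech(\sigma-s_j).
\end{equation}
Thus $X$ is increasing, $H=Y\circ X$, and $X'\le H$.

For the reverse inequality, we translate and dilate so that the point under consideration is $\sigma=0$ and $H(0)=1$. Let $\varepsilon=X'(0)$. By \eqref{eq:sech},
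\[
 0\le H-H''=2\sum_j\rho_j\sech^3(\sigma-s_j)\le2X'\le2\varepsilon e^{2|\sigma|}.
\]
Solving this differential inequality gives $H(R)+H(-R)\ge2\cosh R-C\varepsilon e^{2R}$ for $R>0$. On the other hand, $H\simeq h\circ X$ and $h$ is $1$-Lipschitz, so $H(\pm R)\lesssim1+\varepsilon e^{2R}$. Choosing for $R$ a large constant, we get $\varepsilon\gtrsim1$.

Finally, $|\tanh|\le1-\frac12\sech^2$ and the Cauchy--Schwarz inequality give
\[
 |H'|\le H-\tfrac12\sum_j\rho_j\sech^3(\sigma-s_j)\le H-\frac{(X')^2}{2H}.\qedhere
\]
\end{proof}

We define
\[
 \theta=X^{-1},\qquad z_x=x+iY(x),\qquad\lambda_x=1+iY'(x),
\]
and record three consequences of Lemma~\ref{lem:conformal}.

(a) By \eqref{eq:sech}, $X'$ and $H$ are holomorphic and $O(H(\re\sigma))$ for $|\im\sigma|\le1$. Hence $\re(X'/H)\simeq1$ for $|\im\sigma|\le c$. Also $\theta'\simeq1/Y$, and $Y$ extends to a holomorphic function of modulus $\simeq Y(x)$ on the disc of radius $cY(x)$ around $x$. In particular, $|Y^{(j)}|\lesssim Y^{1-j}$ for each fixed $j$.

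(b) By \eqref{eq:Z}, $|Z'|\lesssim H(\re\zeta)$ for $|\im\zeta|\le2$, and $\re Z'\ge X'(\re\zeta)/4$ for $|\im\zeta|\le\pi/2$. By Cauchy's estimates, $\re Z'\simeq|Z'|\simeq H(\re\zeta)$ on a strip $|\im\zeta|<\pi/2+c$. Thus $Z$ is injective there. We denote the image by $\Omega'$ and the inverse map by $\zeta(z)$. The set $\Omega'$ contains the disc $|z-z_x|\le cY(x)$, and hence a segment
\[
 I_x=\{x+i\tau:|\tau|\le(1+c)Y(x)\}.
\]
Along $I_x$ we have $|\mathrm d\zeta|\lesssim|\mathrm d\im\zeta|$. Therefore $\re\zeta(z)=\theta(x)+O(1)$ on $I_x$.

(c) We continue $G$ from $\Omega$ to $\Omega'$ by \eqref{eq:Z}. This creates no new poles, and $|G|\lesssim1/Y(x)$ on the disc around $z_x$. There is a holomorphic function $E$ on $\Omega'$, real on $\R$, with
\[
 E'/E=kG,\qquad |E|=e^{kW}\ \text{ in }\Omega,\qquad E(z+1)=\pm E(z).
\]
Its zeros are the knots, and they are simple. As $|E(z_x)|=Y(x)^k$, we can define a smooth real function $\Phi$ by $e^{i\Phi(x)}=(iY(x))^k/E(z_x)$. The identity $G(z_x)=-i/Y(x)$ and the argument principle in one period of $\Omega$ give
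\begin{equation}\label{eq:Phi}
 \Phi'=k/Y,\qquad\Phi(x+1)=\Phi(x)+\pi N .
\end{equation}

This completes the definition of the kernel $K$ in \eqref{eq:K}. From now on, $y$ denotes a second real variable, and kernels act on periodic functions by integration over $\R$. Error terms will be measured by
\[
 \Lambda(x,y)=\sqrt{\theta'(x)\theta'(y)}\,e^{-\kappa|\theta(x)-\theta(y)|},\qquad\kappa=\tfrac12-\tfrac\eta4 .
\]

\begin{lem}\label{lem:Lambda}
We have $\int\Lambda(x,y)|f(y)|\dif y\lesssim\M f(x)$.
\end{lem}
\begin{proof}
Let $\delta=|\theta(x)-\theta(y)|$. By \eqref{eq:XH}, $H\le\sqrt{Y(x)Y(y)}\,e^{(1-\eta)\delta/2}$ between $\theta(x)$ and $\theta(y)$. Consequently,
\[
 Y(x)+|x-y|\lesssim(1+\delta)\sqrt{Y(x)Y(y)}\,e^{(1-\eta)\delta/2}.
\]
Also $1+|x-y|/Y(x)\lesssim e^\delta$. Hence
\[
 \Lambda(x,y)\lesssim\frac{(1+\delta)e^{-\eta\delta/4}}{Y(x)+|x-y|}\lesssim\frac1{Y(x)}\Big(1+\frac{|x-y|}{Y(x)}\Big)^{-1-\eta/8}.\qedhere
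\]
\end{proof}

\subsection{Adding knots}\label{sec:refine}
\begin{lem}\label{lem:harnack}
Let $\F\subset\widetilde\F$ both be regular, and mark the objects belonging to $\widetilde\F$ with a tilde. Then $\widetilde Y\le Y$ and
\[
 |Y'-\widetilde Y'|\lesssim(Y-\widetilde Y)/\widetilde Y .
\]
\end{lem}
\begin{proof}
The function $W$ satisfies \eqref{eq:obstacle} for the larger knot set. So $\widetilde W\le W$ and $\widetilde Y\le Y$. The function $B=\widetilde G-G$ is meromorphic in $\widetilde\Omega$ and real on $\R$, with simple real poles of positive residue. On the upper boundary of $\widetilde\Omega$, its imaginary part is the vertical derivative of $u$, which is non-positive. Therefore
\begin{equation}\label{eq:B}
 \im B\le0\quad\text{in }\widetilde\Omega_+.
\end{equation}

Fix $x_0$ and dilate so that $Y(x_0)=1$. Put $d=Y-\widetilde Y$. Since $Y'$ and $\widetilde Y'$ are bounded, we may assume that $d(x_0)\le c_1$ for a small constant $c_1$. By (a), $z_s=s+iY(s)$ is conformal in $s$ on a fixed disc around $x_0$. If $r$ is a small constant, then for complex $x$ with $|x-x_0|<r$ there is an $s$ with $z_s=\widetilde z_x$ and $|s-x_0|\lesssim r+c_1$. The identities $G(z_s)=-i/Y(s)$ and $\widetilde G(\widetilde z_x)=-i/\widetilde Y(x)$ persist for complex arguments. They give
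\[
 B(\widetilde z_x)=\frac{s-x}{Y(s)\widetilde Y(x)}.
\]
Since $z_s-z_x=-i\,d(x)$, we obtain
\[
 d(x)=iB(\widetilde z_x)\cdot\Big(Y(s)\widetilde Y(x)\frac{z_s-z_x}{s-x}\Big),
\]
where the quotient is read as a derivative if $s=x$.

The factor in parentheses is $\lambda_{x_0}+O(r+c_1)$, so it has positive real part. If $\im x<0$, then $\widetilde z_x\in\widetilde\Omega_+$, because $\widetilde z_x=\widetilde Z(\widetilde\theta(x)+i\pi/2)$. In this case $\re(iB(\widetilde z_x))\ge0$ by \eqref{eq:B}. Thus $d$ takes no negative real value in the lower half of the disc $|x-x_0|<r$. By symmetry, and since $d\ge0$ on $\R$, it takes none in the whole disc. So either $d$ is constant, or it omits $(-\infty,0]$ and $\sqrt d$ has positive real part. In both cases the Schwarz lemma gives $|d'(x_0)|\le4d(x_0)/r$.
\end{proof}

\subsection{The reproducing operator $U$}\label{sec:U}
For $z,w\in\Omega'$, put
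\[
 e_x(z)=\frac{(z-x)^{k-1}}{E(z)},\qquad e_y^*(w)=\frac{E(w)}{(w-y)^{k+1}},\qquad
 S(z,w)=\frac{\sqrt{\zeta'(z)}\sqrt{\zeta'(w)}}{2\sinh\frac{\zeta(w)-\zeta(z)}2}.
\]
All square roots are principal. The only pole of $S$ is at $w=z$, with principal part $1/(w-z)$. We orient $I_x$ upwards and $\partial\Omega$ positively, and define
\begin{align}
 L(x,y)&=\frac1{\pi(x-y)}\im\Big(1-i\frac{x-y}{Y(x)}\Big)^{-k},\notag\\
 U(x,y)&=L(x,y)+\frac k{4\pi^2}\int_{I_x}\int_{\partial\Omega}e_x(z)e_y^*(w)S(z,w)\dif w\dif z .\label{eq:U}
\end{align}
The two paths cross transversally, so the singularity of $S$ is integrable. The kernel $U$ is real, and $U(x+1,y+1)=U(x,y)$.

\begin{lem}\label{lem:repro}
We have $Us=s$ for all $s\in\mathscr S_k(\F)$.
\end{lem}
\begin{proof}
For non-real $z$, let $\mathscr Bf(z)=-\frac k{2\pi i}\int_\R f(y)(z-y)^{-k-1}\dif y$. We claim that
\begin{equation}\label{eq:inversion}
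 f(x)=Lf(x)+\int_{\overline{z_x}}^{z_x}(z-x)^{k-1}\mathscr Bf(z)\dif z
\end{equation}
whenever $f$ has an absolutely convergent Fourier series. It suffices to take $f(x)=e^{i\xi x}$. Let $\Gamma$ be a random variable with density $t^{k-1}e^{-t}/(k-1)!$ on $(0,\infty)$. By residues, the integral in \eqref{eq:inversion} equals $\mathbb P(\Gamma\le|\xi|Y(x))f(x)$. On the other hand,
\[
 L(x,y)=\mathbb E\,\frac{\sin(\Gamma(x-y)/Y(x))}{\pi(x-y)},
\]
so that $Lf(x)=\mathbb P(\Gamma>|\xi|Y(x))f(x)$. This proves \eqref{eq:inversion}.

If $s$ is a spline, then $s^{(k-1)}$ is a step function. Integrating by parts $k-1$ times shows that $\mathscr Bs$ is meromorphic in $\mathbb C$, with at most simple poles at the knots. Hence $E\cdot\mathscr Bs$ is holomorphic in $\Omega'$ and bounded on $\overline\Omega$. By Cauchy's formula,
\[
 \frac1{2\pi i}\int_{\partial\Omega}E(w)\mathscr Bs(w)S(z,w)\dif w
\]
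equals $E(z)\mathscr Bs(z)$ in $\Omega$ and $0$ in $\Omega'\setminus\overline\Omega$. By Fubini's theorem, $Us(x)$ is the right-hand side of \eqref{eq:inversion}.
\end{proof}

\begin{prop}\label{prop:U}
With $\varepsilon=k^{-2/5}$ and $\delta=|\theta(x)-\theta(y)|$, we have
\begin{equation}\label{eq:UK}
 |U(x,y)-K(x,y)|\lesssim k^{-1/2}\frac{\Lambda(x,y)}{\min(1,\delta+\varepsilon)^2}.
\end{equation}
Consequently, $|(U-K)f|+|(U^*-K)f|\lesssim k^{-1/10}\M f$.
\end{prop}
\begin{proof}
The second assertion follows from the first and Lemma~\ref{lem:Lambda}, because $K$ and the bound in \eqref{eq:UK} are symmetric, and $k^{-1/2}/\varepsilon=k^{-1/10}$. We prove \eqref{eq:UK} for $x\ne y$.

\textsc{Step 1: Shortening the contour.}
We claim that there is a constant $R$ with
\begin{equation}\label{eq:cut}
 W(w)\le\log|w-y|-c\qquad\text{if }w\in\Omega,\ |\theta(\re w)-\theta(y)|\ge R .
\end{equation}
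Let $g_\Omega$ be the Green function of $\Omega$ with pole $y$. The function $W-\log|w-y|-g_\Omega$ is subharmonic and bounded above in $\Omega$. Its boundary values $\log(|\im w|/|w-y|)$ are non-positive, and they are at most $-c$ where $|\theta(\re w)-\theta(y)|\ge1$. Transfer this to the strip and use (b). For large $R$, that part of the boundary has harmonic measure at least $1/2$ at the points in \eqref{eq:cut}, while $g_\Omega\lesssim e^{-R}$ there. This proves the claim.

Choose $t_\pm$ with $R\le\pm(\theta(t_\pm)-\theta(y))\le R+3$ and $|\theta(t_\pm)-\theta(x)|\ge1$. Let $\Omega_y=\{w\in\Omega:t_-<\re w<t_+\}$. If $t_-<x<t_+$, we may replace $\partial\Omega$ by $\partial\Omega_y$ in \eqref{eq:U}. Otherwise this replacement leaves the residue at $w=z$, which contributes
\[
 \frac{ik}{2\pi}\int_{\overline{z_x}}^{z_x}\frac{(z-x)^{k-1}}{(z-y)^{k+1}}\dif z
 =\frac i{2\pi(x-y)}\Big[\Big(\frac{z-x}{z-y}\Big)^k\Big]_{\overline{z_x}}^{z_x}=-L(x,y).
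\]
Thus $U(x,y)$ equals the double integral over $I_x\times\partial\Omega_y$, with $L(x,y)$ added if and only if $t_-<x<t_+$. By (b),
\begin{equation}\label{eq:Sint}
 \int_{I_x}\int_{\partial\Omega_y}|S(z,w)|\,|\mathrm dw|\,|\mathrm dz|\lesssim Y(x)Y(y)\Lambda(x,y).
\end{equation}

\textsc{Step 2: The saddle points.}
Let $F_x(z)=k\log(z-x)-\log E(z)$ near $z_x$. Differentiating the identity $G(z_x)=-i/Y(x)$, we find
\[
 e^{F_x(z_x)}=e^{i\Phi(x)},\qquad F_x'(z_x)=0,\qquad F_x''(z_x)=\frac k{\lambda_xY(x)^2}.
\]
By (c), $|F_x'''|\lesssim k/Y(x)^3$ near $z_x$. Note that $\re\lambda_x=1$ and $\re(1/\lambda_x)\simeq1$. For $|\tau|\le\varepsilon$, Taylor's formula gives
\begin{equation}\label{eq:gauss1}
 e_x\big(z_x+i\tau Y(x)\big)=\frac{e^{i\Phi(x)}}{iY(x)}\,e^{-k\tau^2/(2\lambda_x)}\big(1+O(|\tau|+k|\tau|^3)\big).
\end{equation}
Similarly, for $w=z_{y+tY(y)}$ with $|t|\le\varepsilon$,
\begin{equation}\label{eq:gauss2}
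 e_y^*(w)\frac{\mathrm dw}{\mathrm dt}=-i\lambda_ye^{-i\Phi(y)}e^{-k\lambda_yt^2/2}\big(1+O(|t|+k|t|^3)\big).
\end{equation}

We show that only the windows $|\tau|,|t|\le c_2\varepsilon$ and their mirror images matter; here $c_2$ is a small constant. For $|\tau|\le c$, Taylor's formula bounds the left side of \eqref{eq:gauss1} by $Ce^{-ck\tau^2}/Y(x)$. On the rest of $I_x$, we have $|e_x|=e^{-ku}/|\im z|$. There $u\gtrsim1$ by monotonicity, and so \eqref{eq:ulow} gives $|e_x|\lesssim e^{-ck}/Y(x)$. On the upper arc of $\partial\Omega_y$,
\[
 |e_y^*(z_s)|=\frac{Y(s)^k}{\big(Y(s)^2+(s-y)^2\big)^{(k+1)/2}}\lesssim\frac{e^{-ck(s-y)^2/Y(y)^2}}{Y(y)} .
\]
On the two vertical sides, $|e_y^*|\lesssim e^{-ck}/Y(y)$ by \eqref{eq:cut}. In view of \eqref{eq:Sint}, everything outside the windows contributes $O(e^{-ck^{1/5}}\Lambda(x,y))$.

There remain four pairs of windows. The two pairs around $\overline{z_x}$ contribute the complex conjugates of the two pairs around $z_x$.

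\textsc{Step 3: The case $\delta\ge\varepsilon$.}
If the term $L(x,y)$ is present, then $\delta\lesssim1$ and $|L(x,y)|\lesssim e^{-ck^{1/5}}\Lambda(x,y)$. On each pair of windows, $S$ differs from its value at the centers by
\[
 O\big((|\tau|+|t|)\Lambda(x,y)\min(1,\delta)^{-2}\big).
\]
We may therefore freeze $S$ and evaluate the Gaussian integrals in \eqref{eq:gauss1} and \eqref{eq:gauss2}. Each error term gains a factor $k^{-1/2}$, so the total error is within \eqref{eq:UK}. The upper arc runs from right to left. Hence the pair $(z_x,z_y)$ gives
\[
 \frac k{4\pi^2}\,e^{i\Phi(x)}\sqrt{\frac{2\pi\lambda_x}k}\cdot ie^{-i\Phi(y)}\sqrt{\frac{2\pi\lambda_y}k}\,S(z_x,z_y)
 =\frac{\sqrt{\theta'(x)\theta'(y)}\,e^{i(\Phi(x)-\Phi(y))}}{4\pi i\sinh\frac{\theta(x)-\theta(y)}2},
\]
where we used $\zeta(z_x)=\theta(x)+i\pi/2$ and $\zeta'(z_x)\lambda_x=\theta'(x)$. In the same way, the pair $(z_x,\overline{z_y})$ gives
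\[
 -\frac{\sqrt{\theta'(x)\theta'(y)}\,e^{i(\Phi(x)+\Phi(y))}}{4\pi\cosh\frac{\theta(x)-\theta(y)}2}.
\]
Adding the conjugates, we obtain $K(x,y)$.

\textsc{Step 4: The case $\delta<\varepsilon$.}
Dilate so that $Y(x)=1$. Write $\lambda=\lambda_x$, $r=x-y=O(\varepsilon)$ and $\phi=\Phi(x)-\Phi(y)$. Then $K(x,y)=\sin\phi/(\pi r)+O(1)$, and the permitted error is $k^{3/10}$. The pair $(z_x,\overline{z_y})$ contributes $O(1)$.

For the pair $(z_x,z_y)$, put $z=z_x+i\tau$ and $w=z_{x+t}$. We have $|\lambda t-i\tau|\simeq|t|+|\tau|$ and $S(z,w)=(1+O(\varepsilon))/(\lambda t-i\tau)$. By \eqref{eq:gauss1} and \eqref{eq:gauss2}, the integrand agrees, up to a factor $1+O(k\varepsilon^3)$, with that of $e^{i\phi}J$, where
\[
 J=\frac{ik\lambda}{4\pi^2}\iint_{\R^2}\frac{\exp\big(-\frac{k\tau^2}{2\lambda}-\frac{k\lambda(t+r)^2}2\big)}{\lambda t-i\tau}\dif t\dif\tau .
\]
With absolute values inside, this expression is $O(k^{1/2})$. So the error is $O(k^{3/2}\varepsilon^3)=O(k^{3/10})$.

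If $\lambda$ were positive, rescaling $t$ and $\tau$ would turn $J$ into the Cauchy transform of a radial Gaussian. Integration in polar coordinates then gives
\[
 J=\frac{1-e^{-k\lambda r^2/2}}{2\pi ir}.
\]
By analytic continuation, this holds whenever $\re\lambda>0$. Next, \eqref{eq:Phi} gives $\phi=kr+kY'(x)r^2/2+O(k|r|^3)$, and therefore
\[
 \frac{(1-ir)^{-k}}{2\pi ir}=\frac{e^{i\phi}e^{-k\lambda r^2/2}}{2\pi ir}+O(kr^2).
\]
Twice the real part of the left-hand side is $L(x,y)$. The Gaussian terms cancel, and we get
\[
 U(x,y)=2\re\frac{e^{i\phi}}{2\pi ir}+O(k^{3/10})=K(x,y)+O(k^{3/10}).\qedhere
\]
\end{proof}

\subsection{The model projection $\Pi$}\label{sec:Pi}
\begin{prop}\label{prop:Pi}
There is an orthogonal projection $\Pi$ of rank $N$ on $L_2(\T)$ with $|(\Pi-K)f|\lesssim e^{-ck}\M f$.
\end{prop}
\begin{proof}
We transfer $K$ to $L_2(\R/T\mathbb Z)$ by the unitary map $f\mapsto\sqrt{X'}\,f\circ X$. Put $\varphi=\Phi\circ X$, $D=-i\,\mathrm d/\mathrm d\sigma$, and
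\[
 a(\xi)=(1+e^{-2\pi\xi})^{-1/2},\qquad b(\xi)=a(-\xi).
\]
Define
\[
 Af=a(D)(e^{-i\varphi}f)+b(D)(e^{i\varphi}f).
\]
By \eqref{eq:Phi}, $A$ maps into the space of locally square integrable $g$ with $g(\sigma+T)=(-1)^Ng(\sigma)$. We have $a^2=\frac12+\frac12\tanh\pi\xi$, $b^2=1-a^2$ and $ab=1/(2\cosh\pi\xi)$. The convolution kernels of $\frac12\tanh\pi D$ and of $(ab)(D)$ are $i/(4\pi\sinh\frac\sigma2)$ and $1/(4\pi\cosh\frac\sigma2)$. Multiplying out, we find
\begin{equation}\label{eq:AA}
 A^*A=I-K,\qquad AA^*=I+V,
\end{equation}
where $V=a(D)e^{-2i\varphi}b(D)+b(D)e^{2i\varphi}a(D)$.

The operator $V$ is exponentially small. Indeed, by (a), $\varphi'=kX'/H$ has real part $\simeq k$ in a strip $|\im\sigma|\le c_3$, where $0<c_3\le1$. Since $e^{c_3D}$ is translation by $-ic_3$,
\[
 a(D)e^{-2i\varphi}b(D)=\big(a(D)e^{-c_3D}\big)\,e^{-2i\varphi(\cdot-ic_3)}\,\big(e^{c_3D}b(D)\big).
\]
The middle factor is multiplication by a function of size $O(e^{-ck})$. The outer symbols are holomorphic in $|\im\xi|<1/2$ and decay exponentially at both ends of every smaller strip. The same is true of their products with $a$ and $b$. All of these multipliers therefore have kernels $O(e^{-\kappa'|\sigma|})$, for a fixed $\kappa'\in(\kappa,1/2)$. It follows that $\|V\|\lesssim e^{-ck}$, and that $A^*V^nA$ has a kernel bounded by $(Ce^{-ck})^ne^{-\kappa|\sigma-\sigma'|}$ for $n\ge1$.

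Thus $A$ is onto, and the orthogonal projection onto its null space is
\[
 \Pi=I-A^*(I+V)^{-1}A=K+\sum_{n\ge1}(-1)^{n-1}A^*V^nA .
\]
In the original variable, $\Pi-K$ has a kernel $O(e^{-ck}\Lambda)$. Lemma~\ref{lem:Lambda} now gives the estimate.

The rank of $\Pi$ is the Fredholm index of $A$. The identities \eqref{eq:AA} hold for every smooth real $\varphi$ with $\varphi(\sigma+T)=\varphi(\sigma)+\pi N$. The corresponding $K$ is compact since its kernel is continuous. The corresponding $V$ is compact since $(ab)(D)$ and the commutator $[e^{-2i\varphi},b(D)]$ are compact. So we may deform $\varphi$ to $\xi_0\sigma$, where $\xi_0=\pi N/T$, without changing the index. By a compact perturbation, we may then replace $a$ and $b$ by the characteristic functions of $[0,\infty)$ and $(-\infty,0)$. The resulting operator is onto. Its null space is spanned by the $N$ exponentials $e^{i\xi\sigma}$ with $\xi\in\frac{2\pi}T\mathbb Z$ and $-\xi_0\le\xi<\xi_0$.
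\end{proof}

\subsection{An asymptotic formula for spline projections}\label{sec:asymp}
\begin{thm}\label{thm:asymp}
Let $q>1$. There are constants $k_0$ and $C$, depending only on $q,\alpha,\gamma$, with the following property. If $k\ge k_0$ and $\F$ is $(\alpha,\gamma)$-regular for the order $k$, then the orthogonal projection $P$ onto $\mathscr S_k(\F)$ satisfies
\[
 \Big|Pf(x)-\int_\R K(x,y)f(y)\dif y\Big|\le Ck^{-1/11}\M_qf(x)
\]
almost everywhere, for every $f\in L_q(\T)$.
\end{thm}
\begin{proof}
Let $f\neq0$ and $\omega=\M_qf$. This function is integrable on $\T$ and bounded away from zero. We use the norm $\|g\|=\|g/\omega\|_\infty$ and the corresponding operator norm. Then $\|f\|\le1$, and $\|P\|<\infty$ because $P$ has a bounded kernel.

By \eqref{eq:K}, \eqref{eq:Phi} and Lemma~\ref{lem:Lambda}, $|Kg|\lesssim(\log k)\M g$. By (W1) and Propositions~\ref{prop:U} and~\ref{prop:Pi}, there are $\beta\simeq\log k$ and $\epsilon\simeq k^{-1/10}$ with
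\[
 \|\Pi\|\le\beta,\qquad\|U-\Pi\|\le\epsilon,\qquad\|U^*-\Pi\|\le\epsilon .
\]
Take $k$ so large that $\beta\ge1$ and $\epsilon\beta\le1/6$. By Lemma~\ref{lem:repro}, $\|s-\Pi s\|\le\epsilon\|s\|$ for every spline $s$. Hence $\Pi$ is injective on $\mathscr S_k(\F)$. This space and the range of $\Pi$ both have dimension $N$, so $\Pi$ maps the first onto the second.

Given $g$ with $\|g\|\le1$, choose the spline $s$ with $\Pi s=\Pi g$. Then
\[
 \|s\|\le2\beta,\qquad\|s-\Pi g\|\le2\epsilon\beta,\qquad\|U^*g-s\|\le3\epsilon\beta .
\]
Lemma~\ref{lem:repro} says that $UP=P$. Thus $PU^*=P$, and
\[
 Pg=s+P(U^*g-s).
\]
This gives $\|P\|\le2\beta+\|P\|/2$, so that $\|P\|\le4\beta$. The same identity then gives $\|Pg-\Pi g\|\lesssim\epsilon\beta^2\lesssim k^{-1/11}$. Take $g=f$ and apply Proposition~\ref{prop:Pi}.
\end{proof}

\subsection{Doob's inequality, uniformly in the order}\label{sec:doob}
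\begin{thm}\label{thm:doob}
Let $0<\alpha<1$, $\gamma\ge1$ and $1<p<\infty$, and let $v$ be a periodic $A_p$ weight. Let $k\ge1$, and let $(\F_n)$ be an increasing sequence of interval $\sigma$-algebras on $\T$ that are $(\alpha,\gamma)$-regular for the order $k$. Then
\[
 \big\|\sup_n|P_n^{(k)}f|\big\|_{L_p(v)}\le C\|f\|_{L_p(v)},
\]
where $C$ depends only on $\alpha$, $\gamma$, $p$ and the $A_p$ constant of $v$.
\end{thm}
\begin{proof}
By (W4), we may take $p=2$. Choose $q$ as in (W2). By Lemma~\ref{lem:small}, we may assume that $k$ is large. We may also assume that $f$ is real and that there are finitely many $n$. We write $Y_n,\Phi_n,K_n,\Lambda_n$ for the objects belonging to $\F_n$.

\textsc{Step 1: Localization in space.}
Let $\ell_n(x)$ be the largest power of $2$ that does not exceed $c_0Y_n(x)$. Here $c_0$ is so small that $Y_n(y)\simeq Y_n(x)$ for $|x-y|\le2\ell_n(x)$. Put
\[
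 d_{n,x}(y)=\chi\Big(\frac{x-y}{\ell_n(x)}\Big)\frac{\sin(\Phi_n(x)-\Phi_n(y))}{\pi(x-y)} .
\]
By (a), $|K_n(x,y)-d_{n,x}(y)|\lesssim\Lambda_n(x,y)$. In view of Theorem~\ref{thm:asymp} and Lemma~\ref{lem:Lambda}, it suffices to estimate
\[
 \mathscr Rf(x)=\sup_n\Big|\int d_{n,x}(y)f(y)\dif y\Big|.
\]
We prove that $\mathscr R$ is bounded on $L_2(\R,v)$. The periodic estimate then follows by cutting $f$ off outside a large number of periods, since $\mathscr Rf(x)$ only involves $f$ within a bounded distance of $x$.

\textsc{Step 2: Localization in frequency.}
If $\ell_n(x)=2^j$, then $2^j\Phi_n'/k$ lies in a fixed interval $[c,C]$ on the support of $d_{n,x}$. Choose an even $\psi\in C_c^\infty(\R\setminus\{0\})$ that equals $1$ on $[c/2,2C]$, and let $Q_j$ have the symbol $\psi(2^j\xi/k)$. We claim that
\begin{equation}\label{eq:LP}
 \Big|\int d_{n,x}\cdot(f-Q_jf)\Big|\lesssim\M f(x)\qquad\text{if }\ell_n(x)=2^j .
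\end{equation}
Let $\lambda=k2^{-j}$. Decompose $d_{n,x}$ smoothly into a central piece, supported where $|x-y|\le2/\lambda$, and pieces supported where $|x-y|\simeq r$. Here $r$ runs through the numbers $2^\nu/\lambda$, $\nu\ge1$, with $r\lesssim2^j$. The central piece is $O(\lambda)$, and $Q_j$ has a Schwartz kernel at scale $1/\lambda$. So this piece contributes $O(\M f(x))$.

Every other piece is a sum of two terms $r^{-1}g((y-x)/r)$, where
\[
 g(t)=g_0(t)e^{\pm i\Phi_n(x+rt)}
\]
and $g_0$ is a bump function with bounded support and uniformly bounded derivatives. By (a), the first three derivatives of the phase are $O(\lambda r)$. On the support of $1-\psi(\xi/(\lambda r))$, the derivative of the phase of the Fourier integral $\widehat g(\xi)$ has size $\gtrsim\lambda r+|\xi|$. Two integrations by parts show that $\widehat g$ and its first two derivatives are $O((\lambda r+|\xi|)^{-2})$ there. Applying $I-Q_j$ to the piece therefore yields a function bounded by
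\[
 \frac C{\lambda r}\cdot\frac1r\Big(1+\frac{|x-y|}r\Big)^{-2}.
\]
Summation over $r$ proves \eqref{eq:LP}.

\textsc{Step 3: One dyadic interval.}
For a dyadic interval $I$, let $\mathscr N_I$ be the set of all $n$ with $\ell_n(x)=|I|$ for some $x\in I$. For these $n$, we have $Y_n\simeq|I|$ on $3I$. If $n<n'$ both belong to $\mathscr N_I$, then Lemma~\ref{lem:harnack} shows that
\[
 D=\Phi_{n'}'-\Phi_n'=k\,\frac{Y_n-Y_{n'}}{Y_nY_{n'}}
\]
satisfies $D\ge0$ and $|D'|\lesssim D/|I|$ on $3I$. Extend each $\Phi_n|_{3I}$, $n\in\mathscr N_I$, to a $C^1$ function that is affine on either side of $3I$. This family satisfies the hypothesis of Corollary~\ref{cor:carleson} with $A\lesssim1$. Let $\mathscr C_I$ be the corresponding operator, with $\ell=|I|$.

By \eqref{eq:LP},
\[
 \mathscr Rf(x)^2\lesssim\M f(x)^2+\sum_j\sum_{|I|=2^j}\mathbf 1_I(x)\,\mathscr C_I(\mathbf 1_{3I}Q_jf)(x)^2 .
\]
Integrating against $v$ and using Corollary~\ref{cor:carleson} and (W3), we conclude that
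\[
 \|\mathscr Rf\|_{L_2(v)}^2\lesssim\|f\|_{L_2(v)}^2+\sum_j\|Q_jf\|_{L_2(v)}^2\lesssim\|f\|_{L_2(v)}^2 .\qedhere
\]
\end{proof}

\section{Applications}
We derive an order-free form of Stein's inequality, compute the Lebesgue constants, and pass to the limit $k\to\infty$.

\subsection{Stein's inequality and Lebesgue constants}
In the next result, the $\sigma$-algebras need not be nested and the order may vary. For a fixed order on the interval, the inequality is in \cite{PLep}.
\begin{cor}
For each $n$, let $\F_n$ be $(\alpha,\gamma)$-regular for the order $k_n$. Then, for $1<p,r<\infty$,
\[
 \Big\|\Big(\sum_n|P_n^{(k_n)}f_n|^r\Big)^{1/r}\Big\|_p\le C(p,r,\alpha,\gamma)\Big\|\Big(\sum_n|f_n|^r\Big)^{1/r}\Big\|_p .
\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm:doob}, the operators $P_n^{(k_n)}$ are uniformly bounded on $L_2(v)$ for every periodic $v\in A_2$. Apply (W4).
\end{proof}

For arbitrary knots on the interval, the supremum of the $L_\infty$-norms of the spline projections is at least $2k-1$ \cite{Shadrin}. Regular periodic knots behave quite differently.
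\begin{cor}
If $\F$ is $(\alpha,\gamma)$-regular for the order $k$ and has at least $k$ atoms, then
\[
 \|P:L_\infty\to L_\infty\|=\frac4{\pi^2}\log k+O(1).
\]
\end{cor}
\begin{proof}
By Lemma~\ref{lem:small}, we may assume that $k$ is large. Since $t_{i+k}-t_i\le1$, we have $Y\lesssim1$. So the interval $|y-x|\le cY(x)$ is shorter than one period. By Theorem~\ref{thm:asymp} and Lemma~\ref{lem:Lambda}, the norm equals
\[
 \sup_x\int_{|x-y|\le cY(x)}\frac{|\sin(\Phi(x)-\Phi(y))|}{\pi|x-y|}\dif y+O(1).
\]
Substitute $s=\Phi(y)-\Phi(x)$. Up to a bounded error, the integral becomes $\int_{-k}^k|\sin s|/(\pi|s|)\dif s$.
\end{proof}

\subsection{The Carleson--Hunt theorem as a limit}\label{sec:CH}
Let $\F_0\subset\dots\subset\F_{n_0}$ be arbitrary, where $\F_n$ has $2n+1$ atoms. For $\F_n$, the length $t_{i+m}-t_i$ differs from $m/(2n+1)$ by at most $1$. So all these $\sigma$-algebras are $(1/2,2)$-regular once $k$ is large in terms of $n_0$.

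Fix $n$ and $0<|\nu|\le n$. The Vandermonde system
\[
 \sum_{l=1}^{2n+1}c_le^{-2\pi ijt_l}=\delta_{j\nu},\qquad|j|\le n,
\]
has a solution $(c_l)$. Let $s$ be the periodic spline with mean zero and $s^{(k)}=(2\pi i\nu)^k\sum_lc_l\delta_{t_l}$. Its Fourier coefficients are $\delta_{j\nu}$ for $|j|\le n$, and they are bounded by $|\nu/j|^k\sum_l|c_l|$ for $|j|>n$. Thus $s\to e^{2\pi i\nu x}$ uniformly as $k\to\infty$. The space $\mathscr S_k(\F_n)$ contains the constants and has dimension $2n+1$. It follows that $P_n^{(k)}f$ converges uniformly to the Fourier partial sum $S_nf$. Letting first $k$ and then $n_0$ tend to infinity in \eqref{eq:main}, we obtain
\[
 \big\|\sup_n|S_nf|\big\|_p\le C_p\|f\|_p,\qquad1<p<\infty .
\]

\begin{rem}\label{rem:final}
We end with the limits of Theorem~\ref{thm:doob}.
\begin{enumerate}
\item The theorem fails for $\alpha=1$, even for a single projection. If $\F$ has exactly $k$ atoms, then \eqref{eq:reg} holds with $m=k$ and $\gamma=1$. Let all $k$ knots tend to $0$. The periodic B-splines converge boundedly to the Bernstein polynomials on $(0,1)$. So $P$ converges to the projection onto the polynomials of degree less than $k$. The $L_p$-norms of these Legendre projections are unbounded unless $4/3<p<4$ \cite{Pollard,NR}. The same example explains why we work on the torus and not on the interval.
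\item For $p\ne2$, the unconditionality in (iii) has no version that is uniform in $k$, even for regular filtrations. By Section~\ref{sec:CH}, such a version would make Fourier series converge unconditionally in $L_p$.
\item We do not know whether \eqref{eq:main} holds for $p=2$ with an absolute constant and without any condition on the knots.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}
\bibitem{AC} Y.~Ameur and J.~Cronvall, \emph{Szeg\H o type asymptotics for the reproducing kernel in spaces of full-plane weighted polynomials}, arXiv:2107.11148.
\bibitem{BDJST} L.~Becker, F.~van Doorn, A.~Jamneshan, R.~Srivastava and C.~Thiele, \emph{Carleson operators on doubling metric measure spaces}, arXiv:2508.05563.
\bibitem{Caff} L.~A.~Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998).
\bibitem{Carleson} L.~Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966).
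\bibitem{CMP} D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez, \emph{Weights, Extrapolation and the Theory of Rubio de Francia}, Birkh\"auser, 2011.
\bibitem{Duo} J.~Duoandikoetxea, \emph{Fourier Analysis}, Amer. Math. Soc., 2001.
\bibitem{vG} M.~von Golitschek, \emph{On the convergence of interpolating periodic spline functions of high degree}, Numer. Math. 19 (1972).
\bibitem{GMS} L.~Grafakos, J.~M.~Martell and F.~Soria, \emph{Weighted norm inequalities for maximally modulated singular integral operators}, Math. Ann. 331 (2005).
\bibitem{HM} H.~Hedenmalm and N.~Makarov, \emph{Coulomb gas ensembles and Laplacian growth}, Proc. Lond. Math. Soc. 106 (2013).
\bibitem{HW} H.~Hedenmalm and A.~Wennman, \emph{Planar orthogonal polynomials and boundary universality in the random normal matrix model}, Acta Math. 227 (2021).
\bibitem{Hunt} R.~A.~Hunt, \emph{On the convergence of Fourier series}, in: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968.
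\bibitem{KP} K.~Keryan and M.~Passenbrunner, \emph{Unconditionality of periodic orthonormal spline systems in $L^p$}, arXiv:1708.09294.
\bibitem{KS} N.~Kerzman and E.~M.~Stein, \emph{The Cauchy kernel, the Szeg\H o kernel, and the Riemann mapping function}, Math. Ann. 236 (1978).
\bibitem{Kurtz} D.~S.~Kurtz, \emph{Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. 259 (1980).
\bibitem{LM} Yu.~Lyubarskii and W.~R.~Madych, \emph{The recovery of irregularly sampled band limited functions via tempered splines}, J. Funct. Anal. 125 (1994).
\bibitem{MRR} M.~J.~Marsden, F.~B.~Richards and S.~D.~Riemenschneider, \emph{Cardinal spline interpolation operators on $\ell^p$ data}, Indiana Univ. Math. J. 24 (1975).
\bibitem{Metcalfe} A.~P.~Metcalfe, \emph{Universality properties of Gelfand--Tsetlin patterns}, Probab. Theory Related Fields 155 (2013).
\bibitem{Mn} G.~Mnatsakanyan, \emph{On almost-everywhere convergence of Malmquist--Takenaka series}, J. Funct. Anal. 282 (2022).
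\bibitem{MP} P.~F.~X.~M\"uller and M.~Passenbrunner, \emph{Almost everywhere convergence of spline sequences}, Israel J. Math. 240 (2020).
\bibitem{NR} J.~Newman and W.~Rudin, \emph{Mean convergence of orthogonal series}, Proc. Amer. Math. Soc. 3 (1952).
\bibitem{PUnc} M.~Passenbrunner, \emph{Unconditionality of orthogonal spline systems in $L^p$}, Studia Math. 222 (2014).
\bibitem{PPer} M.~Passenbrunner, \emph{Orthogonal projectors onto spaces of periodic splines}, arXiv:1608.06720.
\bibitem{PLep} M.~Passenbrunner, \emph{Martingale inequalities for spline sequences}, arXiv preprint, 2018.
\bibitem{PS} M.~Passenbrunner and A.~Shadrin, \emph{On almost everywhere convergence of orthogonal spline projections with arbitrary knots}, J. Approx. Theory 180 (2014).
\bibitem{Pollard} H.~Pollard, \emph{The mean convergence of orthogonal series. I}, Trans. Amer. Math. Soc. 62 (1947).
\bibitem{Richards} F.~Richards, \emph{The Lebesgue constants for cardinal spline interpolation}, J. Approx. Theory 14 (1975).
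\bibitem{Sakai} M.~Sakai, \emph{Regularity of a boundary having a Schwarz function}, Acta Math. 166 (1991).
\bibitem{Shadrin} A.~Shadrin, \emph{The $L_\infty$-norm of the $L_2$-spline projector is bounded independently of the knot sequence: a proof of de Boor's conjecture}, Acta Math. 187 (2001).
\end{thebibliography}

\end{document}
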